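\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Artificial Currency and All-In Bids:\\
Tight Approximation Bounds for Allocation without Money}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much welfare is lost when indivisible items are allocated by
artificial currency rather than by the best mechanism that uses no money.
There are $n$ agents with submodular values and independent item signals. In a
\emph{credit mechanism}, each agent divides an allowance among the items, and
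each item is awarded according to the credits placed on it. We show that the
best credit mechanism has worst-case approximation ratio
$\exp(\Theta(\sqrt{\log n\log\log n}))$. The upper bound uses posted prices,
purchase limits, and a bonus for staking the whole allowance on one item. The
lower bound holds at every equilibrium of every credit mechanism, even with
additive, identically distributed agents. If credits have diminishing returns,
as they do under linear prices or proportional sharing, the ratio is
$\Theta(n)$. The proof splits benchmark utility into a stable part and the
effect of the best single item, and makes the first pay for the second.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many organizations must divide scarce goods among people they cannot charge.
Students compete for seats, food banks for truckloads, and research groups for
time on shared equipment. The participants know what the goods are worth to
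them, and the organization does not. The standard remedy is to issue credits.
Everyone receives an allowance that is useless elsewhere and spreads it over
the goods she wants \citep{HZ79,SU10,Budish11,Prendergast22}.

How much welfare does this remedy give up? A comparison with the efficient
allocation says little, because no mechanism without money can separate two
types whose values differ by a common factor. The informative comparison is
with the best mechanism that is also barred from using money. When payments are
allowed, comparisons of this kind have a well-known answer. For independent item
values, simple formats come within a constant factor of the optimal mechanism,
both for revenue \citep{BILW20,RW18} and for consumer surplus
\citep{CLW26,GLT26}. Without payments, the optimal mechanism is understood only
in special cases. For general product priors we know of no earlier guarantee
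better than the factor $n$ obtained by giving everything to one of the $n$
agents.

The difficulty is that an optimal mechanism can manufacture its own money.
Suppose an agent must choose between a package of predictable value and a chance
at a scarce item. She takes the chance only if the item is valuable to her in
absolute terms, so the package acts as a price. If the package is occasionally
worthless to her, a second package can stand behind it as a backup, and a third
behind the second. To compete with the optimum, a credit mechanism must imitate
all of this with a single allowance.

We determine how well it can do so. Our agents have monotone submodular values,
and each observes one independent signal per item. The benchmark $\OPT$ is the
largest expected welfare of a Bayesian incentive-compatible mechanism without
payments. A \emph{credit mechanism} may award each item by any rule that looks
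only at the credits placed on that item. The rules may be randomized, may treat
agents differently, and may depend on the prior.

\medskip
\noindent\textbf{Theorem} (informal)\textbf{.}
\emph{The best credit mechanism approximates $\OPT$ within a factor
$\exp(O(\sqrt{\log n\log\log n}))$, for any number of items. This is tight up
to the constant in the exponent. If credits have diminishing returns, the best
possible factor is $\Theta(n)$.}
\medskip

Artificial currency can therefore beat every power of $n$, but it cannot achieve
a constant or even a polylogarithmic factor. The mechanism behind the upper
bound sells lottery tickets for credits at posted prices, subject to purchase
limits. It has one further feature: an agent who goes \emph{all in}, placing her
whole allowance on one item, receives special odds for that item. This feature
makes returns to credits nonconcave, and the last part of the theorem shows
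that some nonconcavity is necessary.

The upper bound is an existence result. It provides a mechanism and one of its
equilibria, and we make no claim about computing them. The lower bounds apply to
all equilibria.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the
results, treats diminishing returns, and derives the upper bound from a lemma
about one agent. Section~\ref{sec:upper} proves that lemma, and
Section~\ref{sec:lower} proves the matching lower bound.
Section~\ref{sec:conclusion} lists what remains open. Two routine proofs are in
the appendix.

\subsection{Overview of the argument}

\paragraph{Stable value and the best item.}
Our starting point is an idea of \citet{CLW26}. They split a buyer's interim
utility in an arbitrary benchmark into a stable part and a variation. Credits
deliver the stable part. The variation is controlled by the effects of single
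items, and is delivered by selling each buyer one item for a burnt payment. We
keep this division of labor but have no payments to burn, so we let the agent
pay for the single item by giving up the stable part.

To serve as a price, the stable part must be present for nearly every type. We
therefore define it as a very low quantile $\mu$ of the interim utility $u$.
Let $M$ be the most the agent can obtain in the benchmark from any one item.
Except with probability $2/n^2$,
\[
 \max\{\mu,M\}\le u\le 2\mu+O(\log n)\,M .
\]

\paragraph{Credits reproduce both parts.}
All-in bids reproduce $M$, and ordinary bids with suitable prices and limits
reproduce $\mu$. Matching the agent's utility is not enough, however. A small
error in the value of an option can send most types to an option that the
benchmark can afford to hand out only rarely. We sort the benchmark's options
into $D$ tiers by the supply they use, and scale tier $k$ down by $\gamma^k$,
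where $1/\gamma$ is polylogarithmic in $n$. The discount outweighs the error, so
the agent almost never moves to a higher tier than the one she uses in the
benchmark.

\paragraph{Losses compound along a chain.}
The lower bound uses a long chain of backup packages. Each package contains $g$
items, so one unusually valuable item changes its total only by a constant
factor. A credit mechanism lets the agent pick out that item alone. To prevent
this, it must make the later packages less attractive, losing a factor of order
$g$ every few links of the chain.

\paragraph{Combining the steps.}
Grouping options into $D$ tiers costs a factor $n^{1/D}$, and the discounts cost
$(\log n)^{O(D)}$. The two costs balance when $D$ is about
$\sqrt{\log n/\log\log n}$. The chain in the lower bound has the same order of
length.

\subsection{Related literature}

The closest work is that of \citet{CLW26}, who study consumer surplus in the
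money-burning model of \citet{HR08}. They prove that the better of a
proportional credit mechanism and separate selling is a constant approximation.
\citet{GLT26} independently use the same decomposition for matroid-constrained
additive buyers. Both papers need payments to capture the variation. The
decomposition, the use of one item per agent, and the analysis of utility
changes caused by a single coordinate come to us from \citet{CLW26}. Their
proportional mechanism has diminishing returns, so
Theorem~\ref{thm:concave} shows that it cannot improve on $\Theta(n)$ against
our benchmark.

Optimal allocation without money has been analyzed for two objects by
\citet{Miralles12}, and in large markets by \citet{AS16}. Linking many similar
decisions through a budget approaches efficiency as their number grows
\citep{JS07,GBI21}. Our bounds allow any number of dissimilar items.
Prior-free work measures performance by normalized welfare \citep{GC10} or by
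the Nash objective \citep{CGG13,BGM22}, neither of which rewards learning the
scale of an agent's values. \citet{ACGH20} obtain a guarantee of a similar shape
to ours, $2^{O(\sqrt{\log n})}$, for truthful matching against the Nash
bargaining solution.

Several tools come from the study of revenue. Separating a concentrated part
from a few large values goes back to \citet{LY13} and \citet{BILW20}. We use an
inequality of \citet{Talagrand95}, applied to subadditive functions as in
\citet{Schechtman03} and \citet{RW18}. Treating agents separately under expected
supply constraints, and the rationing scheme in Lemma~\ref{lem:ration}, follow
\citet{Alaei14}. Our tier discounts resemble the price-discounting argument that
\citet{CHK07} attribute to Nisan. The example for diminishing returns builds on
the equal-revenue gap between bundling and separate sales \citep{HN17}.

\section{Model}
\label{sec:model}

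\subsection{Values and information}

There are $n\ge2$ agents and $m$ indivisible items. The type of agent $i$ is a
vector of signals $s_i=(s_{ij})_{j\in[m]}$. All signals are mutually
independent and have known distributions with finite support. Her value
$v_i(s_i,S)$ for a bundle $S$ depends only on the signals of the items in $S$.
For each type it is a monotone submodular function of $S$, with
$v_i(s_i,\emptyset)=0$. We write $v_{ij}=v_i(s_i,\{j\})$. Values are
\emph{additive} if $v_i(s_i,S)=\sum_{j\in S}v_{ij}$. Agents maximize expected
value.

For $x\in[0,1]^m$, let $S(x)$ contain each item $j$ independently with
probability $x_j$, and put
\[
 F_i(s_i,x)=\E\,v_i(s_i,S(x)).
\]
We use the \emph{correlation gap} for monotone submodular functions
\citep{CCPV07,ADSY12}: any lottery over bundles with marginals $x$ has expected
value at most $\frac{e}{e-1}F_i(s_i,x)\le2F_i(s_i,x)$.

\subsection{The benchmark}

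A mechanism without money maps reported types to a lottery over disjoint
bundles. Items may be left unassigned. When the other agents are truthful, each
report of agent $i$ gives her a lottery over bundles, which we call an
\emph{option}. The mechanism is \emph{Bayesian incentive compatible} (BIC) if
every type weakly prefers her own option to all others. Her expected value for
that option is her interim utility $u_i(s_i)$. We call any BIC mechanism without
money a \emph{benchmark}, and set
\[
 \OPT=\max\sum_i\E\,u_i(s_i).
\]
The maximum is over benchmarks. It is attained because it is the value of a
bounded finite linear program.

The next lemma supplies the benchmarks used in our lower bounds. Its proof is in
Appendix~\ref{app:routine}.

\begin{lemma}[Rationing]
\label{lem:ration}
Let values be additive. Give each agent $i$ a finite menu of vectors in
$[0,1]^m$, and let $x_i(s_i)$ be a vector in her menu that maximizes
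$\sum_jv_{ij}x_j$. If $\sum_i\E x_{ij}(s_i)\le1$ for every $j$, then there is a
benchmark in which type $s_i$ receives item $j$ with probability
$x_{ij}(s_i)/2$.
\end{lemma}

\subsection{Credit mechanisms}

\begin{definition}[Credit mechanism]
The designer draws a random seed $\omega$, independent of all signals, and sends
each agent one of finitely many messages determined by $\omega$. Each agent then
chooses a bid $b_i\in\R_+^m$ with $\sum_jb_{ij}\le1$. The recipient of item $j$,
if any, is a function of $\omega$ and $(b_{1j},\ldots,b_{nj})$. There are no
payments.
\end{definition}

Equal allowances are only a normalization, since the rules may distinguish
between agents. The class contains sealed-bid auctions in which credits are
spent whether or not they win, markets with posted credit prices, and
proportional sharing. The item-by-item requirement is what gives the definition
content. Without it, bids could encode arbitrary reports.

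We evaluate credit mechanisms at Bayes--Nash equilibria, possibly mixed. By the
revelation principle, equilibrium welfare is at most $\OPT$. Fix an equilibrium,
an agent, and her message. Her \emph{winning curve} $f_j(b)$ is the probability
that she receives item $j$ if she bids $b$ on it. This probability does not
depend on her other bids, and by independence it does not depend on her type.
Credits have \emph{diminishing returns} if all winning curves are continuous and
concave on $[0,1]$.

\begin{definition}[All-in mechanism]
A \emph{ticket rule} consists of rates $r_j\ge0$, limits $z_j$, and all-in odds
$y_j$, with $0\le z_j\le y_j\le1$. A bid of $b$ on item $j$ buys a ticket that
is valid with probability
\[
 \min\{z_j,r_jb\}\quad\text{if }b<1,
 \qquad\qquad y_j\quad\text{if }b=1.
\]
In an \emph{all-in mechanism}, each agent is told her own ticket rule, drawn
independently from a personal lottery with finite support. Tickets are validated
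independently. Each item goes to the lowest-numbered agent with a valid ticket
for it.
\end{definition}

An all-in mechanism is a credit mechanism. Suppose an agent holds tickets with
probabilities $x$, and let $A$ be the random set of items that earlier agents
leave. We call $F_i(s_i,x)$ the \emph{nominal value} of her tickets, and
$\E\,v_i(s_i,S(x)\cap A)$ their \emph{actual value}.

\begin{lemma}[Nominal and actual value]
\label{lem:actual}
If $A$ is independent of the agent's type and tickets, and contains each item
with probability at least $1/2$, then actual value lies between half the nominal
value and the nominal value.
\end{lemma}

This proof is also in Appendix~\ref{app:routine}.

\section{The Approximation Guarantee}
\label{sec:main}

\subsection{Main results}

Put
\[
 L=6\log_2n,\qquad \gamma=\frac1{2(L+4)^2}.
\]

\begin{theorem}[All-in bids]
\label{thm:upper}
For every instance and every integer $D$ with $1\le D<n$, some all-in mechanism
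has an equilibrium with welfare at least
\[
 \frac{\gamma^{D+1}}{20\,n^{1/D}}\,\OPT .
\]
For large $n$, taking $D=\lceil\sqrt{\log n/\log\log n}\,\rceil$ gives the
approximation factor $\exp(O(\sqrt{\log n\log\log n}))$.
\end{theorem}

\begin{theorem}[Arbitrary credit mechanisms]
\label{thm:lower}
There is a constant $\kappa>0$ with the following property. For all large $n$,
there is an instance with $n$ identically distributed additive agents and
$O(\log n)$ items in which every equilibrium of every credit mechanism has
welfare at most
\[
 \exp\bigl(-\kappa\sqrt{\log n\log\log n}\,\bigr)\,\OPT .
\]
\end{theorem}

\begin{theorem}[Diminishing returns]
\label{thm:concave}
For every $n\ge2$, there is an additive instance in which every equilibrium of a
credit mechanism with diminishing returns has welfare at most $45\,\OPT/n$.
\end{theorem}

Theorem~\ref{thm:concave} is tight up to its constant. Giving all items to the
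agent with the highest expected value for them yields at least $\OPT/n$, and its
winning curves are constant. The instance in that theorem has exponentially many
items. Theorem~\ref{thm:upper} covers such instances too, because its factor
does not depend on $m$.

\subsection{Neither kind of bid suffices alone}

All-in bids alone give each agent at most one item. They lose a factor $m$ when
one agent values every item at $1$ and nobody else values anything. Ordinary
bids alone produce concave winning curves, so they fall under
Theorem~\ref{thm:concave}.

The idea behind that theorem is simple. A benchmark can demand an agent's entire
package in exchange for a chance at a prize. With diminishing returns, she can
buy much of that chance by giving up only her least valuable purchases.

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Each agent has $g$ personal items, which are worthless to everyone else. Her
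values for them are independent copies of $V\in\{1,2,4,\ldots,2^n\}$, where
$\Prb(V\ge2^k)=2^{-k}$. Thus $\E V=n/2+1$ and $\max_pp\Prb(V\ge p)=1$. There is
also a prize, item $0$. Each agent independently values it at $H$ with
probability $\eta=1/(2n)$, and at $w=gn/2$ otherwise. Take $g$ so large that an
agent's personal values sum to more than $w$ with probability at least $1-\eta$.
Take $H>g2^n$.

\emph{A benchmark.} Offer each agent either all her personal items or the
prize. She chooses the prize with probability at most $2\eta=1/n$, and she does
so whenever it is worth $H$. Lemma~\ref{lem:ration} gives $\OPT\ge n\eta H/2$.

\emph{Diminishing returns.} Fix an equilibrium, an agent, and a message, and let
$f^*=\max f_0$. Put $\Lambda=4g$. For a personal item $j$ with value $V_j$,
choose $\beta_j$, as a function of $V_j$, to maximize $V_jf_j(b)-\Lambda b$ over
$b\in[0,1]$. Selling with probability $f_j(\beta_j)$ for the payment
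$\Lambda\beta_j$ is a truthful and individually rational mechanism for one
buyer. It earns no more than the best posted price \citep{Myerson81}, so
$\E\beta_j\le1/\Lambda$. By Markov's inequality, $\sum_j\beta_j\le1/2$ with
probability at least $1/2$.

With probability at least $1/3$, this event occurs and the prize is worth $w$.
The agent can then bid $\beta_j$ on each personal item and use the remaining
half of her allowance on the prize. By concavity she can obtain at least
\[
 \sum_jV_jf_j(\beta_j)+wf^*/2 .
\]
By the choice of $\beta_j$, any feasible bid obtains at most
$\sum_jV_jf_j(\beta_j)+\Lambda$ from the personal items. Her equilibrium
probability of winning the prize is therefore at least
$f^*/2-\Lambda/w=f^*/2-8/n$ on this event.

Write $f_i^*$ for the quantity $f^*$ of agent $i$, a function of her message.
There is only one prize, so
\[
 \sum_i\tfrac13\bigl(\E f_i^*/2-8/n\bigr)\le1,
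 \qquad\text{that is,}\qquad \sum_i\E f_i^*\le22 .
\]
Welfare is at most $22\eta H+ng2^n+w$. For large $H$ this is at most
$45\,\OPT/n$.
\end{proof}

\subsection{Proof architecture: one agent at a time}

Fix an optimal benchmark. Let $q_{ij}$ be the probability that it gives item $j$
to agent $i$, and put
\[
 \bar q_{ij}=q_{ij}+1/n,\qquad\text{so that}\qquad\sum_i\bar q_{ij}\le2 .
\]
We want a ticket rule for agent $i$ that uses roughly the supply $\bar q_i$ and
gives her a good share of her benchmark utility. The next lemma achieves this
when the $m$ supply constraints are merged into one by a cost vector $c$.

\begin{lemma}[Credits imitate one agent's options]
\label{lem:agent}
Fix an agent $i$, an integer $1\le D<n$, and a random set $A$ as in
Lemma~\ref{lem:actual}. Let $c\in\R^m$ have positive entries and satisfy
$c\cdot\bar q_i=1$. There are a ticket rule and a best response to it, with
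ticket probabilities $\hat x(s_i)$, such that
\[
 \E[c\cdot\hat x(s_i)]\le4n^{1/D}
\]
and the expected actual value is at least $\gamma^{D+1}\E u_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $R=n^{1/D}$. We construct lotteries and strategies for agents
$1,\ldots,n$ in order, so that agent $i$'s expected ticket vector is at most
$\bar q_i/4$. Suppose this is done for the agents before $i$. Each item is then
taken by an earlier agent with probability at most $\sum_{i'}\bar
q_{i'j}/4\le1/2$. The set $A$ that they leave is independent of agent $i$'s type
and rule, so Lemma~\ref{lem:agent} applies.

Consider all pairs consisting of a ticket rule and a best response whose
expected actual value is at least $\gamma^{D+1}\E u_i$. Let
$\mathcal X\subseteq[0,1]^m$ be the set of their expected ticket vectors. We
claim that the closed convex hull of $\mathcal X$ contains a point
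$x\le4R\bar q_i$. Otherwise, strict separation gives a nonzero $c\ge0$ with
\[
 \inf_{x\in\mathcal X}c\cdot x>4R\,c\cdot\bar q_i .
\]
Since $\mathcal X$ is bounded, we can perturb $c$ to have positive entries while
keeping this inequality. After rescaling, this contradicts
Lemma~\ref{lem:agent}.

All entries of $\bar q_i$ are positive, so some finite mixture of these pairs
has expected ticket vector at most $5R\bar q_i$. With probability $1/(20R)$,
draw agent $i$'s rule and strategy from this mixture. Otherwise give her the
rule with all parameters zero. If a rule occurs with several best responses, she
mixes among them. Her expected ticket vector is at most $\bar q_i/4$, and her
expected value is at least $\gamma^{D+1}\E u_i/(20R)$.

Later agents do not affect her allocation, so the strategies form an
equilibrium. Summing over agents proves the theorem.
\end{proof}

\section{Credits and the Stable Value}
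\label{sec:upper}

This section proves Lemma~\ref{lem:agent}. We fix the agent and drop the index
$i$. Put $\delta=n^{-2}$, so that $L=3\log_2(1/\delta)$. The \emph{stable value}
of a function $\phi$ of her type is its lower $\delta$-quantile,
\[
 \mu=\min\{t:\Prb(\phi\le t)\ge\delta\}.
\]
Thus $\Prb(\phi<\mu)<\delta\le\Prb(\phi\le\mu)$.

\subsection{Stable value and the best item}

We use the following inequality \citep[Theorem~3.1.1]{Talagrand95}. Let
$\mathcal E$ be an event of positive probability in a product probability space.
For a point $s$, let $d(s)$ be the minimum, over $s',s''\in\mathcal E$, of the
number of coordinates $j$ with $s_j\notin\{s'_j,s''_j\}$. Then
\begin{equation}
 \E\,2^{d(s)}\le\Prb(\mathcal E)^{-2}.
 \label{eq:talagrand}
\end{equation}

\begin{lemma}[Decomposition]
\label{lem:decomp}
Let $\Pi$ be a nonempty compact family of lotteries over bundles, each of which
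includes item $j$ with probability at most $a_j$. Put
\[
 \phi(s)=\max_{\pi\in\Pi}\E_{S\sim\pi}v(s,S),\qquad M(s)=\max_ja_jv_j,
\]
and let $\mu$ be the stable value of $\phi$. With probability at least
$1-2\delta$,
\begin{equation}
 \mu\le\phi(s)\le2\mu+L\,M(s).
 \label{eq:decomp}
\end{equation}
Moreover, $\E\phi\le2\mu+2L\,\E M$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:talagrand} to $\mathcal E=\{\phi\le\mu\}$. Given $s$, choose
$s',s''\in\mathcal E$ attaining $d(s)$, and let $I$ be the set of the $d(s)$
coordinates on which $s$ agrees with neither. Split a bundle $S$ into items on
which $s$ agrees with $s'$, further items on which it agrees with $s''$, and
items in $I$. Values are subadditive and monotone, and each part's value depends
only on its own signals. Hence
\[
 v(s,S)\le v(s',S)+v(s'',S)+\sum_{j\in S\cap I}v_j,
\]
where $v_j$ is evaluated at $s$. Averaging over $S\sim\pi$ and maximizing over
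$\pi$ gives
\begin{equation}
 \phi(s)\le2\mu+\sum_{j\in I}Y_j,\qquad Y_j=a_jv_j .
 \label{eq:exceptional}
\end{equation}
By Markov's inequality, $\Prb(d>L)\le2^{-L}\delta^{-2}=\delta$. Together with
$\Prb(\phi<\mu)<\delta$, this proves \eqref{eq:decomp}.

For the expectation, put $\tau=2\E M$. If $t\ge\tau$, then
$\Prb(M\le t)\ge1/2$, and independence gives
\[
 \Prb(M>t)\ge\sum_j\Prb(Y_j>t)\,\Prb(Y_l\le t\text{ for all }l\ne j)
 \ge\tfrac12\sum_j\Prb(Y_j>t).
\]
Integrating over $t\ge\tau$ shows that $\sum_j\E(Y_j-\tau)_+\le2\E M$. Jensen's
inequality and \eqref{eq:talagrand} give $\E d\le2L/3$. The sum in
\eqref{eq:exceptional} is at most $\tau d(s)+\sum_j(Y_j-\tau)_+$. Therefore
\[
 \E\phi\le2\mu+(4L/3+2)\,\E M\le2\mu+2L\,\E M,
\]
since $L\ge3$.
\end{proof}

\subsection{From a benchmark to a ticket rule}

The lemma says that a family of options is described, up to a logarithmic
factor, by one number $\mu$ and one probability $a_j$ for each item. A ticket
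rule can match both.

\begin{proof}[Proof of Lemma~\ref{lem:agent}]
Put $R=n^{1/D}$. The \emph{cost} of a lottery with marginals $x$ is $c\cdot x$.
Let $x(s)$ be the marginals of the benchmark option of type $s$. From
$c\cdot\bar q=1$ we get $\E[c\cdot x(s)]\le1$ and $\sum_jc_j\le n$. In
particular, every lottery costs at most $n=R^D$.

\emph{Step 1: tiers.} For $k=1,\ldots,D$, let $\Pi_k$ consist of the empty
bundle and the benchmark options of cost at most $R^k$. Let $u_k(s)$ be the
highest value in $\Pi_k$, and let $\mu_k$ be the stable value of $u_k$. Let
$a_{jk}$ be the largest probability of item $j$ in $\Pi_k$, and put
$M_k(s)=\max_ja_{jk}v_j$. Monotonicity of values and incentive compatibility
give
\[
 M_k\le u_k\le u_D=u .
\]
Let $k(s)$ be the least $k\ge1$ with $c\cdot x(s)\le R^k$. Then
\begin{equation}
 u(s)=u_{k(s)}(s),\qquad R^{k(s)}\le R\,\bigl(1+c\cdot x(s)\bigr).
 \label{eq:tier}
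\end{equation}

\emph{Step 2: all-in bids.} Set
\[
 y_j=\max_k\gamma^ka_{jk}.
\]
Assign the all-in bid on $j$ to a tier $k$ attaining this maximum. Its cost is
at most $c_ja_{jk}\le R^k$, and its nominal value is $y_jv_j\le\gamma^ku(s)$.

\emph{Step 3: ordinary bids.} Let $h$ maximize $\gamma^k\mu_k$ over $k$, and put
$\mu^*=\gamma^h\mu_h/2$. For $\sigma\in[0,\gamma^h]$, define
\[
 X_\sigma=\{x:0\le x_j\le\sigma a_{jh}\text{ for all }j,\ \ c\cdot x\le\sigma R^h\},
 \qquad
 \phi_\sigma(s)=\max_{x\in X_\sigma}F(s,x).
\]
Take any $\pi\in\Pi_h$. The lottery that follows $\pi$ with probability
$\gamma^h$, and is empty otherwise, has marginals in $X_{\gamma^h}$. The
correlation gap therefore gives $\phi_{\gamma^h}\ge\gamma^hu_h/2$. So the stable
value of $\phi_\sigma$ is at least $\mu^*$ at $\sigma=\gamma^h$, and it is zero
at $\sigma=0$.

This stable value is continuous in $\sigma$. Indeed, $X_\sigma$ is a fixed
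polytope scaled by $\sigma$, the function $F$ is continuous, and there are
finitely many types. Fix a $\sigma$ at which the stable value equals $\mu^*$,
and write $X=X_\sigma$ and $\phi=\phi_\sigma$. Complete the ticket rule by
setting
\[
 z_j=\sigma a_{jh}\le y_j,\qquad r_j=\sigma R^h/c_j .
\]
Every bid that is not all in buys a ticket vector in $X$. Conversely, every
vector in $X$ can be bought, unless it takes the whole allowance on one item, in
which case the all-in ticket is at least as good. We may thus treat the agent as
choosing from $X$ and the $m$ all-in tickets. This set is compact, so a best
response exists. Fix one in which she bids zero whenever all choices are
worthless. We assign the vectors in $X$ to tier $h$. Each costs at most $R^h$.

\emph{Step 4: the agent does not move up a tier.} Apply Lemma~\ref{lem:decomp}
to each of $u_1,\ldots,u_D$, and to $\phi$ with the bounds $\gamma^ha_{jh}$. Let
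$\mathcal G$ be the event that \eqref{eq:decomp} holds in all $D+1$ cases. Its
complement has probability at most $2(D+1)\delta\le2/n$.

Let $\Phi(s)$ be the highest nominal value available. On $\mathcal G$ we have
$\Phi\ge\phi\ge\mu^*$. For every $k$, we also have $\Phi\ge\gamma^kM_k$ and
$\gamma^k\mu_k\le2\mu^*$. Hence, on $\mathcal G$,
\begin{equation}
 \gamma^ku_k\le2\gamma^k\mu_k+L\gamma^kM_k\le(L+4)\,\Phi
 \qquad(k=1,\ldots,D).
 \label{eq:below}
\end{equation}
In the other direction, on $\mathcal G$ we have $\mu_h\le u_h\le u$, and so
\[
 \phi\le2\mu^*+L\gamma^hM_h\le(L+1)\gamma^hu .
\]
Together with Step 2, this shows that on $\mathcal G$ every choice in tier
$\ell$ has nominal value at most $(L+1)\gamma^\ell u$.

Now take $s\in\mathcal G$, and let $\ell$ be the tier of the agent's choice. By
Lemma~\ref{lem:actual}, its nominal value is at least $\Phi/2$. Using
\eqref{eq:tier} and \eqref{eq:below},
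\[
 (L+1)\gamma^\ell u(s)\ge\frac{\Phi(s)}2\ge\frac{\gamma^{k(s)}u(s)}{2(L+4)} .
\]
If $u(s)>0$, this forces $\ell\le k(s)$, because $\gamma<1/(2(L+1)(L+4))$. If
$u(s)=0$, all choices are worthless and she bids zero. In both cases her tickets
cost at most $R^{k(s)}$. Outside $\mathcal G$ they cost at most $n$. By
\eqref{eq:tier},
\[
 \E[c\cdot\hat x(s)]\le2R+n\cdot\frac2n\le4R .
\]

\emph{Step 5: value.} We have $\E\Phi\ge\gamma^D\E M_D$ and
$\E\Phi\ge(1-\delta)\mu^*\ge\gamma^D\mu_D/4$. The last part of
Lemma~\ref{lem:decomp} gives
\[
 \gamma^D\E u\le2\gamma^D\mu_D+2L\gamma^D\E M_D\le2(L+4)\,\E\Phi .
\]
By Lemma~\ref{lem:actual}, expected actual value is at least
\[
 \frac{\E\Phi}2\ge\frac{\gamma^D\E u}{4(L+4)}\ge\gamma^{D+1}\E u .\qedhere
\]
\end{proof}

\section{Chains of Backup Packages}
\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. We first show that a credit
mechanism cannot stop an agent from picking out one unusually valuable item. We
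then build a chain on which this weakness is costly at every link.

\subsection{Raising one coordinate}

Let values be additive, and identify a type with its vector $t$ of item values.
Fix an equilibrium of a credit mechanism, an agent, and her message. With her
winning curves $f_j$, define
\[
 U(t)=\sup_b\sum_jt_jf_j(b_j),\qquad M(t)=\max_j\sup_{p\in[0,1]}t_jf_j(p),
\]
where $b$ ranges over feasible bids. For $t$ in the support, let $x(t)$ be her
equilibrium vector of winning probabilities, so that $U(t)=t\cdot x(t)$. We make
no assumption on the shape of the curves.

\begin{lemma}[Raising one coordinate]
\label{lem:raise}
Let $t^j$ be obtained from $t$ by multiplying coordinate $j$ by $g>1$, and
suppose both types are in the support. For every $p\in[0,1]$,
\begin{align}
 t_jf_j(p)&\le t_jx_j(t^j)+U(t)/g,\label{eq:single}\\
 t_jf_j(p)&\le t_jx_j(t^j)+\bigl(p\,U(t)+2M(t)\bigr)/g.\label{eq:swap}
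\end{align}
\end{lemma}

\begin{proof}
Type $t$ can copy the strategy of type $t^j$. Hence
\begin{equation}
 U(t^j)-U(t)\le g\,t_jx_j(t^j).
 \label{eq:difference}
\end{equation}
Type $t^j$ can bid $p$ on item $j$, so $U(t^j)\ge g\,t_jf_j(p)$. This gives
\eqref{eq:single}.

For \eqref{eq:swap}, start from an optimal bid $b$ of type $t$. Lay out the bids
$b_l$, $l\ne j$, as disjoint half-open arcs on a circle of length one. Choose a
uniformly random arc of length $p$. Cancel every bid whose arc meets it, and
replace the bid on $j$ by $p$. The new bid is feasible.

The bid on $l$ is canceled with probability at most $b_l+p$. The expected value
lost by cancellation is therefore at most
\[
 \sum_{l\ne j}(b_l+p)\,t_lf_l(b_l)\le M(t)+p\,U(t).
\]
The old bid on $j$ contributed at most $M(t)$. Thus
\[
 U(t^j)\ge U(t)-2M(t)-p\,U(t)+g\,t_jf_j(p).
\]
Combining this with \eqref{eq:difference} proves \eqref{eq:swap}.
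\end{proof}

\subsection{The instance and its benchmark}

Let $g$ be a large integer, and put
\[
 K=30g,\qquad m=g(K+1),\qquad \theta=\frac1{8m},\qquad T=\theta^{-g},\qquad
 \varepsilon=\frac1{2gT},\qquad \eta=T^{-K}.
\]
Assume that $T^K\le n$. The $m$ items form levels $0,\ldots,K$, with $g$ items
in each level. An agent values an item in level $k$ at $(3T)^{-k}\xi$, where,
independently across agents and items,
\[
 \xi=\begin{cases}
 0&\text{with probability }\theta,\\
 g&\text{with probability }\varepsilon,\\
 1&\text{otherwise.}
 \end{cases}
\]
One item in level $K$ is the \emph{prize}, denoted $*$. For each agent,
independently with probability $\eta$, its value is replaced by a large number
$H$.

\begin{lemma}[The benchmark sustains the chain]
\label{lem:chain}
For all large $H$, we have $\OPT\ge\eta HT^{K-1}/6$.
\end{lemma}

\begin{proof}
Offer each agent $K+1$ packages. Package $k$ requests every item of level $k$
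with probability $\zeta_k=T^{k-1}/(3n)\le1$. When the prize is worth $H$, she
chooses package $K$. Otherwise package $k$ is worth $3^{-k}\Sigma_k/(3nT)$,
where $\Sigma_k$ is the sum of her variables $\xi$ in level $k$.

Consider the second case. Suppose she chooses package $k$, and exactly $a$ of
her variables in level $k$ equal $g$. Then $\Sigma_k\le g(1+a)$, and
$\Sigma_l\le3^{l-k}\Sigma_k$ for all $l<k$. So at most
$N=\lfloor g(1+a)/2\rfloor$ of her $gk$ variables in the earlier levels are
nonzero. If $N\le gk$, this has probability at most
\[
 \binom{gk}{N}\theta^{gk-N}\le\theta^{gk-2N}\le T^{1+a-k},
\]
since $gk\le1/\theta$. If $N>gk$, the last expression exceeds one and the bound
is trivial.

The count in level $k$ is independent of the earlier levels, and it equals $a$
with probability at most $(g\varepsilon)^a=(2T)^{-a}$. Summing over $a$ and
adding the first case, she chooses package $k$ with probability at most
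$2T^{1-k}+\eta\le3T^{1-k}$. The expected requests for any item therefore total
at most $n\cdot3T^{1-k}\zeta_k=1$. Lemma~\ref{lem:ration} gives
$\OPT\ge n\eta H\zeta_K/2$.
\end{proof}

\subsection{Credits lose along the chain}

Fix an equilibrium of a credit mechanism, an agent, and her message. Let
$Q=\E\sum_jx_j(t)$ be the expected number of items she receives, given that
message.

\begin{lemma}[The prize is seldom within reach]
\label{lem:reach}
For all large $g$, whatever the value of $H$,
\[
 \sup_pf_*(p)\le66\,g\,3^KT^{K-2}\,Q .
\]
\end{lemma}

\begin{proof}
Let $t^{(k)}$ be the type with $\xi=0$ in all levels below $k$, with $\xi=1$ in
all other levels, and with the prize value not replaced. Put
$U_k=U(t^{(k)})$, which is nonincreasing in $k$. For an item $j$ in level $k$ or
later, let $t^{(k),j}$ be the same type with $\xi=g$ on item $j$. Since
$m(\theta+\varepsilon)+\eta\le1/2$,
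\[
 \Prb(t^{(k)})\ge\frac{T^{-k}}2,\qquad
 \Prb(t^{(k),j})\ge\frac{\varepsilon T^{-k}}2=\frac{T^{-k-1}}{4g}.
\]
In particular, $U_0\le\sum_jx_j(t^{(0)})\le2Q$.

\emph{Step 1: supply bounds.} Let $J_k$ be the set of items in level $k$ or
later. Let $w_j=(3T)^{-k}$ for an item $j$ in level $k$, and put
$\Delta=4gQ/T^2$. Items in $J_{k+3}$ have $w_j\le T^{-k-3}$. The types
$t^{(k),j}$ are distinct, so the probability bounds and the definition of $Q$
give
\begin{equation}
 \sum_{j\in J_{k+3}}w_jx_j(t^{(k)})\le\Delta,
 \qquad
 \sum_{j\in J_{k+3}}w_jx_j(t^{(k),j})\le\Delta .
 \label{eq:supply}
\end{equation}

\emph{Step 2: single items.} Let $k+6\le K$. Apply \eqref{eq:single} at
$t^{(k)}$ to each item in $J_{k+3}$. With \eqref{eq:supply}, this gives
\begin{equation}
 M(t^{(k+3)})\le U_k/g+\Delta .
 \label{eq:best-single}
\end{equation}

\emph{Step 3: packages.} Apply the first bound in \eqref{eq:supply} with $k+6$
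in place of $k$. Averaging over the equilibrium strategy shows that type
$t^{(k+6)}$ has an optimal bid $b$ that draws value at most $\Delta$ from
$J_{k+9}$. The rest of its value comes from the at most $3g$ items of
$J_{k+6}\setminus J_{k+9}$. For each such item $j$, apply \eqref{eq:swap} at
$t^{(k+3)}$ with $p=b_j$. Summing, and using $\sum_jb_j\le1$ and
\eqref{eq:supply}, we obtain
\[
 U_{k+6}\le2\Delta+U_{k+3}/g+6M(t^{(k+3)}).
\]
Now \eqref{eq:best-single} and $U_{k+3}\le U_k$ give
\begin{equation}
 U_{k+6}\le\frac7g\,U_k+8\Delta .
 \label{eq:recursion}
\end{equation}

\emph{Step 4: iteration.} Apply \eqref{eq:recursion} $K/6=5g$ times. For
$g\ge14$, this yields
\[
 U_K\le2Q\,(7/g)^{5g}+16\Delta .
\]
Since $m=O(g^2)$, we have $(g/7)^5\ge(8m)^2$ for large $g$, and hence
$(7/g)^{5g}\le T^{-2}$. So $U_K\le66gQ/T^2$. Finally, type $t^{(K)}$ values the
prize at $(3T)^{-K}$, so $\sup_pf_*(p)\le(3T)^KU_K$.
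\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Averaged over messages and summed over agents, the quantities $Q$ total at most
$m$. An agent's message is independent of her type, and all values other than
$H$ are at most $g$. By Lemma~\ref{lem:reach}, equilibrium welfare is at most
\[
 mg+\eta H\cdot66\,gm\,3^KT^{K-2}.
\]
Compare this with Lemma~\ref{lem:chain}. For large $H$, welfare is at most
$400\,gm\,3^KT^{-1}\,\OPT$. We have $3^K=e^{O(g)}$ and $T\ge g^{2g}$, so for
large $g$ this is at most $T^{-1/2}\,\OPT$.

Choose the largest $g$ for which $T^K=(8m)^{30g^2}\le n$. Then
$g^2\log g=\Theta(\log n)$. Consequently $m=O(\log n)$ and
$\log T=\Theta(g\log g)=\Theta(\sqrt{\log n\log\log n})$.
\end{proof}

\begin{remark}[Several currencies]
The lower bound persists if each agent first chooses one of $C$ currencies, each
with its own winning curves, for any constant $C$. Let the suprema defining $U$
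and $M$ range over currencies too. Then \eqref{eq:single} holds for every
currency, and \eqref{eq:swap} holds for every currency that is optimal at $t$.
At each of the types $t^{(k+3)},t^{(k+6)},\ldots,t^{(k+3(C+1))}$, select an
optimal currency and bid as in Step 3. Two of these types select the same
currency, and Step 3 applies to that pair. This gives \eqref{eq:recursion} with
$k+3(C+1)$ in place of $k+6$. The rest of the proof is unchanged if we take
$K=15(C+1)g$.
\end{remark}

\section{Conclusions}
\label{sec:conclusion}

Measured against the best mechanism without money, artificial currency has
worst-case approximation ratio $\exp(\Theta(\sqrt{\log n\log\log n}))$ for
submodular agents with independent item signals. Posted prices, purchase limits,
and all-in bids achieve this order, and no other item-by-item rule does better.
With diminishing returns the ratio rises to $\Theta(n)$. The all-in bid matters
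because it makes the agent give up everything else she could have bought. This
turns the stable part of her utility into a price.

Two questions remain. First, our construction starts from an optimal benchmark,
and we do not know how to find comparable ticket rules in polynomial time.
Second, our lower bounds concern credit mechanisms. The benchmark that defeats
them in Section~\ref{sec:lower} is itself a short menu of packages. Does some
other succinct format, in which items are awarded jointly, approximate the best
mechanism without money within a constant factor?

\appendix

\section{Rationing and Competition}
\label{app:routine}

\begin{proof}[Proof of Lemma~\ref{lem:ration}]
Treat each item $j$ separately, and visit the agents in order. Put
\[
 \varphi_{ij}=1-\tfrac12\sum_{i'<i}\E x_{i'j}(s_{i'})\ge\tfrac12 .
\]
If the item is still free when agent $i$ is visited, and her report is $\hat
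s_i$, give it to her with probability $x_{ij}(\hat s_i)/(2\varphi_{ij})$. By
induction, when earlier agents are truthful the item is free with probability
$\varphi_{ij}$, independently of her type. She therefore receives it with
probability $x_{ij}(\hat s_i)/2$. Her expected value from any report is half the
value of the corresponding menu vector, so truthful reporting is optimal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:actual}]
The upper bound follows from monotonicity. For the lower bound, fix her type and
the set $S$ of valid tickets. Order the items of $S$, and let $\lambda_j\ge0$ be
the marginal value of $j$ given its predecessors in $S$. These marginals sum to
$v_i(s_i,S)$. Removing predecessors can only raise a marginal value, so
\[
 v_i(s_i,S\cap A)\ge\sum_{j\in S\cap A}\lambda_j .
\]
The expectation of the right-hand side over $A$ is at least $v_i(s_i,S)/2$.
Averaging over $S$ completes the proof.
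\end{proof}

\end{document}
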